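\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exas}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\title[Ultragraph Leavitt path algebras are Steinberg algebras]
{A direct proof that ultragraph Leavitt path algebras are Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof that the Leavitt path algebra of an
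ultragraph is graded isomorphic to the Steinberg algebra of its boundary path
groupoid. Injectivity is proved by one induction on the length of ghost paths,
with no appeal to a uniqueness theorem, a reduction theorem or a partial skew
group ring. The ultragraph may have sinks and infinite ranges, and the
coefficients may lie in any commutative unital ring. We also derive the
realization theorem of Hazrat and Nam in its original notation.
\end{abstract}

\maketitle

\section{Introduction}

Many algebras defined by generators and relations from combinatorial data are
also convolution algebras of groupoids. Such a description is valuable because
it turns questions about ideals and modules into questions about orbits and
isotropy groups. In the purely algebraic setting the convolution algebras in
question are the Steinberg algebras of \cite{St} and \cite{CFST}, and the basic
example is the Leavitt path algebra of a graph (see \cite{AAS} and \cite{CS}).

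An ultragraph is a graph in which the range of an edge is a set of vertices.
Tomforde \cite{To} introduced ultragraphs and their $C^*$-algebras, and Marrero
and Muhly \cite{MM} associated a groupoid to each ultragraph without sinks. The
corresponding Leavitt path algebras are due to Imanfar, Pourabbas and Larki
\cite{IPL}. Hazrat and Nam \cite[Theorem~3.3]{HN} realized them as Steinberg
algebras of the groupoid of \cite{MM}. De Castro, Gon\c{c}alves and van Wyk
\cite{CGW} observed that this groupoid lacks some units when an edge has infinite
range, so that the statement of \cite{HN} needs a correction in that case. The
journal version \cite{HN2} assumes finite ranges. With the missing units
restored, the theorem holds for every ultragraph \cite[Theorem~5.5]{CGW}.

These proofs depend on a good deal of structure theory. In \cite{HN}, injectivity
comes from the reduction theorem of Gon\c{c}alves and Royer \cite{GR2}. That
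theorem uses the partial skew group ring model of \cite{GR1}, which uses the
graded uniqueness theorem of \cite{IPL}, which in turn uses the graded uniqueness
theorem for graphs. The proof in \cite{CGW} also starts from \cite{GR1}, and
compares the partial action found there with one on the tight spectrum of an
inverse semigroup. The extension to labelled graphs in \cite{BCGW} passes through
Cuntz--Pimsner rings and their graded uniqueness theorem. Further approaches use
partial actions on Boolean algebras \cite{Zh} or, for proper groupoid
correspondences, bicategorical limits \cite{MRY}.

Here we prove the theorem for all ultragraphs straight from the defining
relations (Theorem~\ref{main}). Let $a$ be in the kernel of the canonical map
$\pi$ to the Steinberg algebra. Evaluating $\pi(a)$ at arrows whose source has
length zero shows that $a$ is a finite sum $\sum_e (as_e)s_e^*$. Each $as_e$ is
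again in the kernel and has shorter ghost paths, so it vanishes by induction. The
topological properties of the groupoid are proved directly as well
(Proposition~\ref{ample}). We then obtain the theorem of Hazrat and Nam for
finite ranges (Corollary~\ref{finite}), and show that their map is an isomorphism
onto the span of their basic functions for every ultragraph without sinks
(Corollary~\ref{infinite}).

Several ingredients are borrowed. The groupoid is that of \cite{CGW}, written
without inverse semigroups. Shortening ghost paths by multiplying on the right
by edges is a standard device, found in \cite{AA} and in the proof of
\cite[Theorem~3.2]{GR2}. The decomposition that begins the proof of
Lemma~\ref{regular} is also used in \cite[\S2.2]{CGW}, and surjectivity is the
usual inclusion--exclusion argument. The simplification lies in the evaluation
step, which lets the induction run without any prior knowledge of the algebra.

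\section{Preliminaries}

Throughout, $K$ is a nonzero commutative unital ring. For a groupoid $\HH$ we
write $\bs(g)=g^{-1}g$ and $\br(g)=gg^{-1}$. A \emph{bisection} is a subset on
which $\bs$ and $\br$ are injective. A topological groupoid is \emph{ample} if
its unit space is locally compact Hausdorff, $\bs$ is a local homeomorphism, and
the compact open bisections form a base.

\subsection{Steinberg algebras}
Let $\HH$ be a Hausdorff ample groupoid. Its \emph{Steinberg algebra} $A_K(\HH)$
is the $K$-span of the characteristic functions $1_U$ of the compact open
bisections $U$, with the product
\[(f*f')(g)=\sum_{hh'=g}f(h)f'(h').\]
The elements of $A_K(\HH)$ are locally constant, and $1_U*1_V=1_{UV}$ for compact
open bisections $U$ and $V$ (see \cite[Proposition~4.5]{St}).

\subsection{Graded groupoids}
A continuous functor $\kappa:\HH\to\mathbb Z$ makes $A_K(\HH)$ a
$\mathbb Z$-graded algebra. Its component of degree $n$ consists of the functions
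that vanish outside $\kappa^{-1}(n)$.

\section{Ultragraph groupoids}

In this section we construct the groupoid of an ultragraph, check that it is
ample (Proposition~\ref{ample}), and prove the realization theorem
(Theorem~\ref{main}).

An \emph{ultragraph} $\G=(G^0,\G^1,r,s)$ has a set $G^0$ of vertices and a set
$\G^1$ of edges. Each edge $e$ has a source $s(e)\in G^0$ and a nonempty range
$r(e)\subseteq G^0$. No countability is assumed. A vertex is \emph{regular} if it
is the source of a finite nonzero number of edges, and \emph{singular} otherwise.
A \emph{sink} is the source of no edge. Let $\G^0$ be the smallest family of
subsets of $G^0$ that contains $\varnothing$, the singletons and the ranges, and
is closed under unions and intersections of two sets.

A \emph{path} is a finite or infinite sequence $e_1e_2\cdots$ of edges with
$s(e_{i+1})\in r(e_i)$. Its source is $s(e_1)$, and the range of a finite path is
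the range of its last edge. We allow the empty path $\omega$, with $|\omega|=0$
and $r(\omega)=G^0$. The letters $\alpha,\beta,\gamma$ denote finite paths. A
triple $(\alpha,A,\beta)$ is \emph{admissible} if $A\in\G^0$ and
$A\subseteq r(\alpha)\cap r(\beta)$.

\begin{defn}[{cf.\ \cite{IPL}, \cite[Definition~3.1]{HN}}]
The \emph{Leavitt path algebra} $L_K(\G)$ is the universal $K$-algebra on
generators $p_A$ ($A\in\G^0$) and $s_e,s_e^*$ ($e\in\G^1$) with the relations
\begin{itemize}
\item[(1)] $p_\varnothing=0$, $p_Ap_B=p_{A\cap B}$ and
$p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[(2)] $p_{s(e)}s_e=s_e=s_ep_{r(e)}$ and $p_{r(e)}s_e^*=s_e^*=s_e^*p_{s(e)}$;
\item[(3)] $s_e^*s_f=\delta_{e,f}\,p_{r(e)}$;
\item[(4)] $p_v=\sum_{s(e)=v}s_es_e^*$ for each regular vertex $v$.
\end{itemize}
Here $p_v$ stands for $p_{\{v\}}$.
\end{defn}

The relations are homogeneous when $p_A,s_e,s_e^*$ are given degrees $0,1,-1$, so
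$L_K(\G)$ is $\mathbb Z$-graded. For $\alpha=e_1\cdots e_n$ put
$s_\alpha=s_{e_1}\cdots s_{e_n}$ and $s_\alpha^*=s_{e_n}^*\cdots s_{e_1}^*$. We
put $s_\omega=s_\omega^*=1$, an adjoined identity. A \emph{monomial} is an element
$s_\alpha p_As_\beta^*$ with $(\alpha,A,\beta)$ admissible, and $\beta$ is its
\emph{ghost path}.

We turn to the groupoid. A \emph{prime filter} is a nonempty family
$t\subseteq\G^0\setminus\{\varnothing\}$ such that, for $A,B\in\G^0$,
\[A\cap B\in t\iff A\in t\text{ and }B\in t,\qquad
A\cup B\in t\iff A\in t\text{ or }B\in t.\]
For a vertex $v$, the family $\tilde v=\{A\in\G^0\mid v\in A\}$ is the only prime
filter containing $\{v\}$. We call $t$ \emph{singular} if it contains no $\{v\}$
with $v$ regular.

A \emph{boundary path} is either an infinite path or an expression $\alpha t$,
where $t$ is a singular prime filter and $r(\alpha)\in t$ if $\alpha\ne\omega$.
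We set $|\alpha t|=|\alpha|$ and write $t$ for $\omega t$. Let $X$ be the set of
boundary paths, and for $A\in\G^0$ let
\[X_A=\{t\in X\mid A\in t\}\cup\{\xi\in X\mid |\xi|\ge1,\ s(\xi)\in A\}.\]
For $\alpha\neq\omega$ and $\xi\in X$, the concatenation $\alpha\xi$ is in $X$
exactly when $\xi\in X_{r(\alpha)}$. The definitions give
\begin{equation}\label{sets}
\begin{gathered}
X_\varnothing=\varnothing,\qquad X_{A\cap B}=X_A\cap X_B,\qquad
X_{A\cup B}=X_A\cup X_B,\\
X_v=\bigsqcup_{s(e)=v}eX_{r(e)}\quad\text{for $v$ regular.}
\end{gathered}
\end{equation}
Moreover $X_v\neq\varnothing$ for every vertex $v$. Indeed, following edges from
$v$ produces either an infinite path or a boundary path $\alpha\tilde w$ with $w$
a sink.

The \emph{boundary path groupoid} of $\G$ is
\[\GG=\{(\alpha\xi,|\alpha|-|\beta|,\beta\xi)\mid \xi,\alpha\xi,\beta\xi\in X\},\]
with $(\mu,k,\nu)(\nu,l,\rho)=(\mu,k+l,\rho)$ and
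$(\mu,k,\nu)^{-1}=(\nu,-k,\mu)$. We identify $\xi\in X$ with the unit
$(\xi,0,\xi)$, and put $\kappa(\mu,k,\nu)=k$. An admissible triple defines a
\emph{cylinder}
\[Z(\alpha,A,\beta)=\{(\alpha\xi,|\alpha|-|\beta|,\beta\xi)\mid \xi\in X_A\}.\]
A cylinder is always taken together with a defining triple, and $|\beta|$ is its
\emph{depth}. The cylinders are bisections and they cover $\GG$. We have
$Z(\alpha,A,\beta)^{-1}=Z(\beta,A,\alpha)$, and solving $\beta\xi=\alpha'\xi'$
gives
\begin{equation}\label{product}
Z(\alpha,A,\beta)Z(\alpha',A',\beta')=
\begin{cases}
Z(\alpha,A\cap A',\beta')&\text{if }\alpha'=\beta,\\
Z(\alpha\gamma,A',\beta')&\text{if }\alpha'=\beta\gamma,\ \gamma\ne\omega,\
 s(\gamma)\in A,\\
Z(\alpha,A,\beta'\gamma)&\text{if }\beta=\alpha'\gamma,\ \gamma\ne\omega,\
 s(\gamma)\in A',\\
\varnothing&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{meet}
Suppose that $Z=Z(\alpha,A,\beta)$ meets $Z'=Z(\alpha',A',\beta')$ and that
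$|\beta|\le|\beta'|$. Then $(\alpha',\beta')=(\alpha\gamma,\beta\gamma)$ for some
$\gamma$. If $\gamma=\omega$, then $Z\cap Z'=Z(\alpha,A\cap A',\beta)$. Otherwise
$s(\gamma)\in A$ and $Z'\subseteq Z$.
\end{lem}
\begin{proof}
Let $(\alpha\xi,k,\beta\xi)=(\alpha'\xi',k,\beta'\xi')$ with $\xi\in X_A$ and
$\xi'\in X_{A'}$. Then $\beta'=\beta\gamma$ and $\xi=\gamma\xi'$ for some
$\gamma$. Since $\alpha'\xi'=\alpha\gamma\xi'$ and
$|\alpha'|=k+|\beta'|=|\alpha\gamma|$, we get $\alpha'=\alpha\gamma$. For
$\gamma=\omega$ use \eqref{sets}. For $\gamma\ne\omega$ we have
$s(\gamma)=s(\xi)\in A$, so $\gamma X_{A'}\subseteq X_A$.
\end{proof}

Let $\R$ be the smallest family of subsets of $\GG$ that contains the cylinders
and is closed under finite unions and differences. We give $\GG$ the topology
with base $\R$. Then $\kappa$ is continuous, since it is constant on cylinders.

\begin{prop}\label{ample}
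The groupoid $\GG$ is Hausdorff and ample, and its compact open subsets are the
members of $\R$.
\end{prop}
\begin{proof}
Inversion permutes the cylinders, so it is continuous. Let $U$ be a cylinder.
Since $U$ is a bisection, the map $W\mapsto U^{-1}W$ preserves unions and
differences, and so it preserves $\R$ by \eqref{product}. If $g\in U$ and
$gh\in W\in\R$, then $h\in U^{-1}W$ and $U(U^{-1}W)\subseteq W$. Thus
multiplication is continuous. If $W\in\R$ and $W\subseteq U$, then
$\bs(W)=U^{-1}W$ is open. Thus $\bs$ is a local homeomorphism.

Each $W\in\R$ is closed, as its complement is the union of the sets
$Z\setminus W$ over all cylinders $Z$. An arrow is determined by the cylinders
containing it. Indeed, an arrow between infinite paths lies in arbitrarily deep
cylinders, while the deepest cylinders containing $(\alpha t,k,\beta t)$ are the
$Z(\alpha,A,\beta)$ with $A\in t$. Hence $\GG$ is Hausdorff.

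To see that cylinders are compact, let $\U$ be an ultrafilter on the set $\GG$
that contains a cylinder. It suffices to find $g\in\GG$ such that
\begin{equation}\label{limit}
Z\in\U\iff g\in Z\qquad\text{for every cylinder }Z,
\end{equation}
because \eqref{limit} passes to all members of $\R$, and then $\U$ converges to
$g$. By Lemma~\ref{meet}, the pairs $(\alpha,\beta)$ of the cylinders in $\U$
form a chain under the extensions
$(\alpha,\beta)\mapsto(\alpha\gamma,\beta\gamma)$.

Suppose that the chain is infinite. Its two coordinates then determine an arrow
$g$ between infinite paths, and Lemma~\ref{meet} shows that $g$ lies in every
cylinder of $\U$. Given $Z$, choose a deeper cylinder $W\in\U$. Then $W$ is
contained in $Z$ or disjoint from it, which gives \eqref{limit}.

Otherwise, take $W=Z(\alpha,A,\beta)\in\U$ of maximal depth. By \eqref{sets},
\[t=\{B\in\G^0\mid Z(\alpha,A\cap B,\beta)\in\U\}\]
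is a prime filter containing $A$. It is singular, because for regular $v\in A$
the set $Z(\alpha,\{v\},\beta)$ is a finite union of deeper cylinders. Put
$g=(\alpha t,|\alpha|-|\beta|,\beta t)\in W$. If $Z$ is deeper than $W$, both
sides of \eqref{limit} fail. If not, then $Z\cap W=Z(\alpha,A\cap B,\beta)$ for
some $B\in\G^0$ by Lemma~\ref{meet}, and both sides say that $B\in t$.

Each member of $\R$ is a closed subset of a finite union of cylinders, so it is
compact. Conversely, a compact open set is a finite union of members of $\R$.
Finally, the members of $\R$ that lie in a cylinder form a base of compact open
bisections.
\end{proof}

Two facts about $L_K(\G)$ are needed. Let $M_n$ be the span of the monomials
whose ghost path has length at most $n$.

\begin{lem}\label{span}
We have $L_K(\G)=\bigcup_{n\ge0}M_n$, and $M_ns_e\subseteq M_{n-1}$ for all
$n\ge1$ and $e\in\G^1$.
\end{lem}
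\begin{proof}
Write $[P]$ for $1$ if $P$ holds and $0$ otherwise. By (1) and (2),
$p_As_e=[s(e)\in A]s_e$ and $s_e^*p_A=[s(e)\in A]s_e^*$. Let
$m=s_\alpha p_As_\beta^*$ be a monomial. If $\beta=\omega$, then
\[mp_B=s_\alpha p_{A\cap B},\quad ms_e^*=s_\alpha p_{A\cap r(e)}s_e^*,\quad
ms_e=[s(e)\in A]\,s_{\alpha e}p_{r(e)}.\]
If $\beta=f\gamma$ with $f$ an edge, then
\[mp_B=[s(f)\in B]\,m,\quad ms_e^*=[s(f)\in r(e)]\,s_\alpha p_As_{e\beta}^*,\quad
ms_e=\delta_{e,f}\,s_\alpha p_As_\gamma^*.\]
So $\bigcup_nM_n$ is a right ideal containing the generators, and both claims
follow.
\end{proof}

\begin{lem}\label{regular}
Let $d=\sum_{i=1}^mk_ip_{A_i}$ with $k_i\in K$. If $\sum_{i:\,A_i\in t}k_i=0$ for
every singular prime filter $t$, then $d$ is a linear combination of elements
$p_v$ with $v$ regular.
\end{lem}
\begin{proof}
For nonempty $I\subseteq\{1,\dots,m\}$ put $k_I=\sum_{i\in I}k_i$,
$B_I=\bigcap_{i\in I}A_i$ and $C_I=\bigcup_{i\notin I}A_i$. Multiplying $d$ by the
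expansion of $1=\prod_i\big(p_{A_i}+(1-p_{A_i})\big)$ and using (1), we get
\[d=\sum_Ik_I\,(p_{B_I}-p_{B_I\cap C_I}).\]
Fix $I$ with $k_I\ne0$ and let $S=B_I\setminus C_I$. Suppose that $S$ is infinite
or contains a singular vertex. Then $S$ belongs to an ultrafilter $\U$ on $G^0$
that is nonprincipal or is principal at a singular vertex. The family
$t=\U\cap\G^0$ is a singular prime filter, and $A_i\in t$ exactly when $i\in I$.
This forces $k_I=0$, a contradiction. So $S$ is a finite set of regular vertices,
and (1) gives $p_{B_I}-p_{B_I\cap C_I}=\sum_{v\in S}p_v$.
\end{proof}

We can now prove the realization theorem.

\begin{thm}\label{main}
For every ultragraph $\G$ there is a graded isomorphism
$\pi:L_K(\G)\to A_K(\GG)$ with
\[\pi(p_A)=1_{Z(\omega,A,\omega)},\qquad \pi(s_e)=1_{Z(e,r(e),\omega)},\qquad
\pi(s_e^*)=1_{Z(\omega,r(e),e)}.\]
\end{thm}
\begin{proof}
By \eqref{sets} and \eqref{product}, these functions satisfy (1)--(4) and have
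degrees $0,1,-1$. So they define a graded homomorphism $\pi$, and \eqref{product}
gives
\[\pi(s_\alpha p_As_\beta^*)=1_{Z(\alpha,A,\beta)}\]
for every monomial.

\emph{Surjectivity.} By Lemma~\ref{span}, the image of $\pi$ is spanned by the
characteristic functions of cylinders. By Lemma~\ref{meet}, it is therefore
closed under pointwise products. Hence it contains $1_W$ for all $W\in\R$, and it
equals $A_K(\GG)$ by Proposition~\ref{ample}.

\emph{Injectivity.} We show by induction on $n$ that $M_n\cap\ker\pi=0$. Let
$a\in M_n\cap\ker\pi$ and write
\[a=\sum_\alpha s_\alpha d_\alpha+b.\]
Here the sum is over finitely many distinct paths, $d_\alpha$ is a combination of
elements $p_A$ with $A\subseteq r(\alpha)$, and $b$ is a combination of monomials
with nonempty ghost path. We take $b=0$ if $n=0$. We claim that, for $\xi\in X$,
\begin{equation}\label{vanish}
\pi(d_\alpha)(\xi)=0\qquad\text{if }|\xi|=0\text{ or }n=0.
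\end{equation}
This is clear if $\alpha\xi\notin X$, since then $\xi\notin X_{r(\alpha)}$.
Otherwise let $g=(\alpha\xi,|\alpha|,\xi)$. This arrow lies in
$Z(\alpha',A,\omega)$ exactly when $\alpha'=\alpha$ and $\xi\in X_A$. If
$|\xi|=0$, it lies in no cylinder of positive depth. So in both cases
$\pi(b)(g)=0$ and $\pi(d_\alpha)(\xi)=\pi(a)(g)=0$, as claimed.

By \eqref{vanish} and Lemma~\ref{regular}, each $d_\alpha$ is a combination of
elements $p_v$ with $v$ regular. If $n=0$, then $\pi(d_\alpha)=0$ by
\eqref{vanish}. The sets $X_v$ are nonempty and pairwise disjoint, so
$d_\alpha=0$ and $a=0$.

If $n\ge1$, apply (4) to each of these $p_v$. Every term of $a$ now ends in some
$s_e^*$, so $a=\sum_{e\in F}a_es_e^*$ for a finite set $F$ of edges and elements
$a_e\in L_K(\G)$. By (2) and (3), $as_es_e^*=a_es_e^*$ for $e\in F$, and
therefore
\[a=\sum_{e\in F}(as_e)s_e^*.\]
Each $as_e$ lies in $M_{n-1}\cap\ker\pi$ by Lemma~\ref{span}, so it is zero by
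induction. Hence $a=0$.
\end{proof}

\section{Applications}

In this section we translate Theorem~\ref{main} into the notation of \cite{HN}
and \cite{MM}, first for finite ranges (Corollary~\ref{finite}) and then in
general (Corollary~\ref{infinite}). As in those papers, $\G$ is now an ultragraph
without sinks.

The finite boundary paths of \cite{HN} end in an \emph{ultraset} that emits
infinitely many edges. An ultraset is a nonempty $A\in\G^0$ whose principal
filter in $\G^0$ is maximal. For $v\in A$ that filter is contained in $\tilde v$,
so the ultrasets are just the singletons. The unit space of \cite{HN} is thus the
set $X'\subseteq X$ of infinite paths and boundary paths of the form
$\alpha\tilde v$. Its groupoid is
\[\GG_\G=\{g\in\GG\mid \bs(g)\in X'\}=\{g\in\GG\mid \br(g)\in X'\}.\]

Let $(\alpha,A,\beta)$ be admissible, $F$ a finite set of edges with sources in
$A$, and $Q$ a finite subset of $\G^0$. Put
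\begin{equation}\label{basic}
Z(\alpha,A,\beta)\setminus\Big(\bigcup_{e\in F}Z(\alpha e,r(e),\beta e)\cup
\bigcup_{C\in Q}Z(\alpha,A\cap C,\beta)\Big).
\end{equation}
Write $x=(\alpha,A)$ and $y=(\beta,A)$, with $(\omega,A)$ shortened to $A$. The
set $\A(x,y)$ of \cite{HN} is $Z(\alpha,A,\beta)\cap\GG_\G$. The set
$\A(x,y,F,Q)$ is the intersection of \eqref{basic} with $\GG_\G$, and these sets
are the base used there to topologize $\GG_\G$. The map of
\cite[Theorem~3.3]{HN} is given by
\[\pi_\G(p_A)=1_{\A(A,A)},\quad \pi_\G(s_e)=1_{\A((e,r(e)),r(e))},\quad
\pi_\G(s_e^*)=1_{\A(r(e),(e,r(e)))}.\]
In other words, it is $\pi$ followed by restriction to $\GG_\G$.

\begin{lem}\label{base}
The sets \eqref{basic} form a base for $\GG$. Hence $\GG_\G$ carries the subspace
topology.
\end{lem}
\begin{proof}
Given $g\in\GG$ and cylinders $Z_1,\dots,Z_m$, it suffices to find a set
\eqref{basic} containing $g$ on which every $1_{Z_i}$ is constant. We use
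Lemma~\ref{meet} throughout. If $\bs(g)$ is infinite, take a cylinder containing
$g$ that is deeper than all the $Z_i$. If $g=(\alpha t,k,\beta t)$, choose
$A\in t$ so small that $W=Z(\alpha,A,\beta)$ lies in every $Z_i$ containing $g$.
A cylinder $Z_i$ that meets $W$ and misses $g$ either equals $Z(\alpha,C,\beta)$
with $C\notin t$, or lies in some $Z(\alpha e,r(e),\beta e)$ with $s(e)\in A$. Put
$C$ into $Q$, or $e$ into $F$, accordingly.
\end{proof}

\subsection{Finite ranges}
Here the two groupoids agree, and we recover the theorem of Hazrat and Nam.

\begin{cor}\label{finite}
If every edge of $\G$ has finite range, then
$\pi_\G:L_K(\G)\to A_K(\GG_\G)$ is a graded isomorphism.
\end{cor}
\begin{proof}
All members of $\G^0$ are finite, so every prime filter contains a singleton.
Thus $\GG_\G=\GG$, and Theorem~\ref{main} and Lemma~\ref{base} apply.
\end{proof}

\subsection{Infinite ranges}
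If $r(e)$ is infinite, the closed set $\A(r(e),r(e))$ is the disjoint union of the
nonempty open sets $X_v\cap X'$ for $v\in r(e)$. It then lies in no compact set,
so $\pi_\G(p_{r(e)})$ is not a combination of characteristic functions of compact
open bisections. The hypothesis of Corollary~\ref{finite} is therefore necessary,
as pointed out in \cite{CGW}. No other choice of map removes the problem.

\begin{exas}
Let $G^0=\mathbb N$, and let each vertex emit one edge, with range $\mathbb N$.
Then $X'=\mathbb N^{\mathbb N}$ with the product topology, which has no nonempty
compact open subset. So $\GG_\G$ has no nonempty compact open bisection, whereas
$L_K(\G)\ne0$.
\end{exas}

The formulas of \cite{HN} do give an isomorphism in general, once the target is
taken to be the span of the basic functions.

\begin{cor}\label{infinite}
For every ultragraph $\G$ without sinks, $\pi_\G$ is a graded isomorphism from
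$L_K(\G)$ onto the convolution algebra spanned by the functions
$1_{\A(x,y,F,Q)}$ on $\GG_\G$.
\end{cor}
\begin{proof}
Both factors of any factorization of an arrow of $\GG_\G$ lie in $\GG_\G$. So
restriction to $\GG_\G$ respects convolution, and it clearly respects degrees.
The characteristic functions of the sets \eqref{basic} span $A_K(\GG)$, so the
image is as stated. Elements of $A_K(\GG)$ are locally constant. By
Theorem~\ref{main}, it therefore remains to show that $\GG_\G$ is dense in $\GG$.

Suppose that a set \eqref{basic} contains an arrow outside $\GG_\G$. This arrow
is $(\alpha\xi,k,\beta\xi)$, where $\xi$ has finite length and ends in a prime
filter $t$ containing no singleton. By the proof of Lemma~\ref{base}, we may
shrink the set so that $\xi=t$. Then $t$ contains $A$, but contains neither the
finite set $s(F)$ nor any member of $Q$. As $t$ is prime, some $v\in A$ lies
outside $s(F)\cup\bigcup Q$. Since $\G$ has no sinks, there is an infinite path
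$\eta$ with source $v$. The arrow $(\alpha\eta,k,\beta\eta)$ lies both in
$\GG_\G$ and in the given set.
\end{proof}

\end{document}
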